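\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bk}{\bar{\kappa}}
\newcommand{\half}{\tfrac12}
\newcommand{\ovV}{\overline{V}}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
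\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Tensor Products of Lowest Weight Modules\\[2mm]
for the Quantum Superalgebras\\[2mm]
{\boldmath$U_q(D(N,1))$, $U_q(B(N,1))$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the irreducible modules $V(\lam)$ over $U_q(D(N,1))$ or $U_q(B(N,1))$ with lowest weight $\lam=n_0\omega_0-\sum_{i=1}^Nn_i\omega_i$, where $n_1,\dots,n_N\in\Z_{\ge0}$. Suzuki decomposed $V(\lam')\otimes V(\lam)$ for $n_0,n_0'\ge1$. We remove the restriction on $n_0$. We decompose into indecomposable modules every tensor product of modules $V(\lam)$, typical or not, that has at least one infinite dimensional factor. Each summand is a tilting module or a member of an explicit family $X(t,\ka)$. This family is indexed by irreducible representations of $\mathfrak{gl}_1\oplus\mathfrak{so}(M-2)$, where $M=2N$ or $2N+1$. The multiplicities of the $X(t,\ka)$ are Littlewood-Richardson numbers for $\mathfrak{so}(M-2)$, and those of the tilting modules are given by a finite formula.
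\end{abstract}

{\it keywords:} Quantum superalgebras; Tensor products; Atypical representations; Tilting modules

\section{Introduction}

A tensor product of irreducible modules over a Lie superalgebra need not be completely reducible, so it cannot be decomposed by characters alone. Benkart, Kang and Kashiwara \cite{BKK} avoided this difficulty by working in a category $\cO_{int}$, where a polarizable crystal base guarantees complete reducibility. They treated $U_q(\mathfrak{gl}(m,n))$, and Zou \cite{Zou} treated $U_q(D(2,1;\alpha))$. Suzuki \cite{Suz} then considered the irreducible modules $V(\lam)$ over $U_q(D(N,1))$ and $U_q(B(N,1))$ with lowest weight
\begin{equation}\label{form}
\lam=n_0\omega_0-\sum_{i=1}^Nn_i\omega_i,\qquad n_1,\dots,n_N\in\Z_{\ge0}.
\end{equation}
He constructed crystal bases for integers $n_0\ge0$. His main theorem decomposes $V(\lam')\otimes V(\lam)$ for $n_0,n_0'\ge1$, where both factors are typical and infinite dimensional.

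The range $n_0\ge0$ is now well understood, even for $\mathfrak{osp}(M|2n)$. Its modules are oscillator modules. Cheng and Zhang \cite{CZ} related tensor products of oscillator modules to branching rules for classical groups. Kwon \cite{Kw1} placed them in a semisimple tensor category and constructed their crystal bases, and he obtained combinatorial branching rules in \cite{Kw2}. Cheng, Kwon and Wang \cite{CKW} extended the semisimple category to Kac-Moody superalgebras.

For $n_0<0$ the modules leave $\cO_{int}$ and complete reducibility fails. When all factors are finite dimensional, Entova-Aizenbud, Serganova and Sherman \cite[Corollary 3.15, Theorem 3.16]{ESS} showed that the product is semisimple up to projective summands, and they computed the semisimplification. Heidersdorf \cite{Hei} had earlier treated $GL(m|1)$. In the infinite dimensional case, Coulembier \cite{Cou} decomposed the products of the spin module with a class of finite dimensional modules, some of which are not completely reducible.

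\bigskip

Here we settle the whole case complementary to \cite{ESS}. We allow any number of factors and arbitrary $n_0$, and we ask only that one factor be infinite dimensional. Put $M=2N$ for $D(N,1)$ and $M=2N+1$ for $B(N,1)$. To each $\lam$ we attach an explicit module $L(\lam)$ over $\mathfrak{gl}_1\oplus\mathfrak{so}(M-2)$, which has at most two irreducible summands $L(t,\ka)$. Our main result (Theorem \ref{main}, and Theorem \ref{quantum} for $U_q$) is that
\[
\bigotimes_iL(\lam_i)\cong\bigoplus_{t,\ka}L(t,\ka)^{\oplus d(t,\ka)}
\]
implies
\[
\bigotimes_iV(\lam_i)\cong\bigoplus_{t,\ka}X(t,\ka)^{\oplus d(t,\ka)}\oplus\bigoplus_\nu T(\nu)^{\oplus m(\nu)} .
\]
The $T(\nu)$ are the indecomposable tilting modules. The module $X(t,\ka)$ depends only on $(t,\ka)$. It is irreducible unless $t\in\Z_{\le0}$, and in that case it has three Loewy layers, which we determine (Theorem \ref{X}). The numbers $m(\nu)$ are given by a finite sum, which reduces to Suzuki's formula in his range. In general this sum has signs, and we do not give a cancellation-free rule for it.

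If one factor is typical and infinite dimensional, the product is tilting for standard reasons. So the substance of the theorem lies in the atypical case. We detect the summands $X(t,\ka)$ by the Duflo-Serganova functor \cite{DS}, an idea used for finite dimensional modules in \cite{Hei}. The main step is to lift homomorphisms along this functor. This can be done directly when the even subalgebra $\mathfrak{sl}_2$ acts with half-integral weights. For integral weights we tensor with the spin module, lift there, and return by tensoring with a second module, chosen so that the product of the two contains $X(0,0)$.

\bigskip

Section 2 fixes notation and labels the atypical weights. Section 3 gives the characters we need, and Section 4 studies the odd generator $e_0$. The half-integral case is treated in Section 5, and the modules $X(t,\ka)$ are constructed in Section 6. Section 7 contains the main theorem and examples. These sections deal with the Lie superalgebra, and Section 8 carries the result over to $U_q$.

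\section{Weights of {\boldmath$D(N,1)$} and {\boldmath$B(N,1)$}}

Let $\g=\mathfrak{osp}(M|2)$ over $\C$, with $M\ge3$. We speak of type $D$ if $M=2N$ and of type $B$ if $M=2N+1$. The root data are those of \cite{Suz}. The space $\mathfrak h^*$ has an orthogonal basis $\delta,\varepsilon_1,\dots,\varepsilon_N$ with $(\delta,\delta)=1$ and $(\varepsilon_i,\varepsilon_i)=-1$. The simple roots are $\alpha_0=\delta-\varepsilon_1$ and those of $\fk=\mathfrak{so}(M)$. We have
\[
e_0^2=f_0^2=0,\qquad e_0f_0+f_0e_0=h_0,\qquad \langle h_0,\lam\rangle=(\alpha_0,\lam).
\]
The even part of $\g$ is $\g_{\bar0}=\mathfrak{sl}_2\oplus\fk$. Let $H\in\mathfrak{sl}_2\cap\mathfrak h$ satisfy $\delta(H)=1$. It defines a grading $\g=\bigoplus_{i=-2}^2\g_i$ with
\[
\g_0=\C H\oplus\fk,\qquad \g_1\cong\C^M,\qquad \g_2=\C E .
\]
For $x\in\g_1$ we have $x^2=Q(x)E$ in $U(\g)$, where $Q$ is a nondegenerate $\fk$-invariant quadratic form. Put $\fn=\g_1\oplus\g_2$.

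Let $\cP$ be the set of weights (\ref{form}) with $n_0\in\C$. The Weyl vector is $\rho=(1-\frac M2)\delta+\sum_i(\frac M2-i)\varepsilon_i$. We write
\[
\lam=(y;\mu)\quad\text{if}\quad\lam-\rho=y\delta-\sum_i\mu_i\varepsilon_i,
\qquad\text{and}\qquad\lam^\dagger=(-y;\mu).
\]
Then $\lam\in\cP$ means that $\mu$ is a strictly dominant integral weight of $\fk$. Moreover $\lam(H)=y+1-\frac M2$ and $n_0=y-\mu_1$. The weight $\lam$ is atypical if and only if $y=\pm\mu_i$ for some $i$.

Let $\fk'=\mathfrak{so}(M-2)\subset\fk$ correspond to $\varepsilon_2,\dots,\varepsilon_N$. It commutes with $e_0$ and $f_0$. Put $\fm=\C H\oplus\fk'$.

\begin{defn}
A \emph{label} is a pair $(t,\ka)$ such that $\ka=(\ka_2,\dots,\ka_N)$ is dominant for $\fk'$ and the numbers $t,\ka_2,\dots,\ka_N$ lie all in $\Z$ or all in $\half+\Z$. We denote by $L(t,\ka)$ the irreducible $\fm$-module on which $H$ acts by $t$ and $\fk'$ has lowest weight $-\ka$. In type $D$, $\bk$ is obtained from $\ka$ by changing the sign of $\ka_N$. In type $B$, $\bk=\ka$.
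\end{defn}

For $M=3$ the sequence $\ka$ is empty, and for $M=4$ it is a single number of either sign.

Fix $\ka$ and the coset $t+\Z$, and put $c=(c_2,\dots,c_N)$ with $c_i=\ka_i+\frac M2-i$. Call $s\in t+\frac M2+\Z$ \emph{free} if $(s,c)$ is regular for the Weyl group of $\fk$. This means that $|s|\ne|c_i|$ for all $i$, and also $s\neq0$ in type $B$. List the non-negative free numbers as
\[
s(0)<s(1)<\cdots\quad(t\in\Z),\qquad s(\half)<s(\tfrac32)<\cdots\quad(t\notin\Z),
\]
and put $s(-t)=-s(t)$ for $t>0$. We write $s_\ka$ when $\ka$ has to be specified. For large $t$ we have $s(t)=t+\frac M2-1$.

To a free number $s$ we attach the atypical weight $(s;w(s,c))$, where $w$ is the Weyl group element that makes $(s,c)$ dominant. Let $\lam(t,\ka)$ be the weight attached to $s(t)$. In the integer case there are two possibilities.
\begin{itemize}
\item If $\ka\ne\bk$, then $s(0)=0$ and $\lam(0,\ka)=\lam(0,\bk)$.
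\item If $\ka=\bk$, then $s(0)>0$, and we write $\lam(0',\ka)=\lam(0,\ka)^\dagger$ for the weight attached to $-s(0)$.
\end{itemize}
This lists all atypical weights in $\cP$, with no other repetition. For $t\ne0$ we have $\lam(t,\ka)^\dagger=\lam(-t,\bk)$. We abbreviate $V(\lam(t,\ka))$ to $V(t,\ka)$, and similarly for other modules.

By Kac \cite[Theorem 8]{Kac}, the irreducible module with lowest weight $-a\delta-\sum b_i\varepsilon_i\in\cP$ is finite dimensional if and only if $a\in\Z_{\ge0}$ and $b_i=0$ for $i>a$. In our coordinates this says that $\lam=\lam(0,\ka)$ for some $\ka$, or
\begin{equation}\label{neg}
y\in\tfrac M2+\Z,\qquad y<0 .
\end{equation}
So $V(t,\ka)$ is finite dimensional exactly when $t\in\Z_{\le0}$, and $V(0',\ka)$ is finite dimensional. For $t\in\Z_{\le0}$ we put
\[
F(t,\ka)=\begin{cases}V(0,\ka)\oplus V(0',\ka)&\text{if }t=0\text{ and }\ka=\bk,\\ V(t,\ka)&\text{otherwise.}\end{cases}
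\]

\section{Category {\boldmath$\cO$} and Generalized Verma Modules}

Let $\cO$ be the category of $\g$-modules $W$ with the following properties.
\begin{itemize}
\item $H$ is diagonalizable with finite dimensional eigenspaces, and its spectrum lies in a finite union of sets $a+\Z_{\ge0}$.
\item Only finitely many isomorphism classes of irreducible $\fk$-modules occur in $W$.
\end{itemize}
We give consecutive eigenspaces of $H$ opposite parities, and we do not distinguish a module from its parity shift. We call $W$ \emph{integral} or \emph{half-integral} if the spectrum of $H$ lies in $\Z$ or in $\half+\Z$, respectively. The character of $W$ is denoted by $[W]$.

The category $\cO$ contains $V(\lam)$ for $\lam\in\cP$ and is closed under tensor products. It is also closed under the contragredient duality $W\mapsto W^\vee$. This duality interchanges the roles of $e_i$ and $f_i$, preserves characters and commutes with tensor products. Irreducible modules are self-dual. Hence a self-dual module of finite length without repeated composition factors is semisimple.

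The center of $U(\g)$ contains elements acting on $V(y;\mu)$ by $y^{2k}-\sum_i\mu_i^{2k}$, $k\ge1$ \cite[\S2.2]{CW}. These numbers and the class of $y$ modulo $\Z$ divide $\cP$ into \emph{blocks}. Typical blocks are finite. The block of $\lam(t,\ka)$ consists of the weights attached to the numbers in $t+\frac M2+\Z$ that are free for $\ka$ or $\bk$. Every $W\in\cO$ is the direct sum of its block components. Each component has finite length, because a block contains only finitely many weights with a given $\mu$.

Let $\ovV(\lam)$ be the irreducible $\g_0$-module with lowest weight $\lam\in\cP$, and let $K(\lam)=U(\g)\otimes_{U(\g_{\le0})}\ovV(\lam)$. Then
\begin{equation}\label{KK}
[K(\lam)]\,[K(\lam')]=\sum_\nu C(\lam,\lam';\nu)\,[K(\nu)],
\end{equation}
where $C(\lam,\lam';\nu)$ is the multiplicity of $\ovV(\nu)$ in $\ovV(\lam)\otimes\ovV(\lam')\otimes\bigwedge(\g_1)\otimes\C[E]$. It is computed by the generalized Littlewood-Richardson rule for $\fk$ \cite{Nak}.

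For any integral weight $d$ of $\fk$, put $\langle y;d\rangle=0$ if $d$ is singular, and $\langle y;d\rangle=\sgn(w)[K(y;wd)]$ if $wd$ is strictly dominant. Weyl's character formula gives
\begin{equation}\label{Brauer}
[W]\,\langle y;d\rangle=\sum_{a,\gamma}\dim W_{a\delta-\gamma}\,\langle y+a;d+\gamma\rangle\qquad(W\in\cO).
\end{equation}
Define
\[
\Sigma(s,c)=\sum_{k\ge0}(-1)^k\langle s+k;(s+k,c)\rangle .
\]
If $s$ is free with attached weight $\lam=(s;w(s,c))$, put $\chi_\ka(s)=\sgn(w)\Sigma(s,c)$. If $s'$ is the next free number after $s$, then
\begin{equation}\label{rec}
\chi_\ka(s)=\begin{cases}[K(\lam)]+\chi_\ka(s')&\text{if }\lam=\lam(0',\ka),\\ [K(\lam)]-\chi_\ka(s')&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the segment from $(s,c)$ to $(s',c)$ crosses one wall at each of the $s'-s-1$ skipped numbers. If $\lam=\lam(0',\ka)$, it crosses one additional wall, at $(0,c)$.

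For integral weights the next proposition is due to Su and Zhang \cite{SZ}; see also Luo \cite{Luo}. We give a proof that includes the half-integral weights.

\begin{prop}\label{decomp}
\begin{enumerate}
\item[(1)] Let $\lam$ be typical. If (\ref{neg}) holds, then $[K(\lam)]=[V(\lam)]+[V(\lam^\dagger)]$. Otherwise $K(\lam)$ is irreducible.
\item[(2)] For $t\notin\Z_{\le0}$, $[K(t,\ka)]=[V(t,\ka)]+[V(t+1,\ka)]$.
\item[(3)] If $\ka\ne\bk$, then $[K(0,\ka)]=[V(0,\ka)]+[V(1,\ka)]+[V(1,\bk)]$.

If $\ka=\bk$, then $[K(o,\ka)]=[V(o,\ka)]+[V(1,\ka)]$ for $o=0,0'$.
\item[(4)] For $t\in\Z_{<0}$,
\[
[K(t,\ka)]=[V(t,\ka)]+[F(t+1,\ka)]+[V(-t,\bk)]+[V(1-t,\bk)].
\]
\end{enumerate}
Moreover,
\begin{align}
\chi_\ka(s(t))&=[V(t,\ka)]&&(t\notin\Z_{\le0}),\label{chi1}\\
\chi_\ka(-s(-t))&=[F(t,\ka)]+[V(1-t,\bk)]&&(t\in\Z_{\le0}).\label{chi2}
\end{align}
\end{prop}

\begin{proof}
Deforming $\lam$ in the direction $\delta$ gives the Jantzen filtration $\rad K(\lam)=K^1\supset K^2\supset\cdots$. Put $J(\lam)=\sum_{j\ge1}[K^j]$. By the determinant formula of Oshima and Yamazaki \cite[Theorem 1]{OY},
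\begin{equation}\label{Jantzen}
J(\lam)=\epsilon\,[K(\lam^\dagger)]+\sum_{(i,\pm)\,:\,y=\pm\mu_i}\ \sum_{k\ge1}(-1)^{k-1}\langle y+k;\mu\pm k\varepsilon_i\rangle ,
\end{equation}
where $\epsilon=1$ if (\ref{neg}) holds and $\epsilon=0$ otherwise. This proves (1). If $\lam$ is attached to $s\ne0$ and $\ka$, the double sum equals $[K(\lam)]-\chi_\ka(s)$. If $s=0$, there are two such terms, one for $\ka$ and one for $\bk$.

Let $t\notin\Z_{\le0}$. Then $J(\lam(t,\ka))=\chi_\ka(s(t+1))$ by (\ref{rec}), and so
\[
\chi_\ka(s(t))=[V(t,\ka)]-\sum_{j\ge2}[K^j].
\]
If $t\ne1$, the left side equals $J(\lam(t-1,\ka))$, which is the character of a module. Since $V(t,\ka)$ is not a factor of $K^2$, we get $K^2=0$ and (\ref{chi1}). It follows that $J(\lam(t,\ka))=[V(t+1,\ka)]$ for all $t\notin\Z_{\le0}$. This gives (2), and (\ref{chi1}) for $t=1$.

Next, $J(\lam(0,\ka))$ is $[V(1,\ka)]+[V(1,\bk)]$ if $\ka\ne\bk$, and $[V(1,\ka)]$ if $\ka=\bk$. In the second case $\chi_\ka(s(0))=[V(0,\ka)]$, so $J(\lam(0',\ka))=[K(0,\ka)]-\chi_\ka(s(0))=[V(1,\ka)]$. This proves (3), and (\ref{chi2}) for $t=0$.

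Finally let $\lam=\lam(t,\ka)$ with $t\in\Z_{<0}$, and assume (\ref{chi2}) for $t+1$. Then
\[
J(\lam)=[F(t+1,\ka)]+2[V(-t,\bk)]+[V(1-t,\bk)].
\]
So (4) holds, except that $V(-t,\bk)$ might occur twice. The difference $[K(\lam)]-[K(\lam^\dagger)]$ is a finite sum of exponentials, since $(1-e^{-2y\delta})[\bigwedge(\g_1)]$ is divisible by $1-e^{2\delta}$. As $V(-t,\bk)$ is infinite dimensional, comparison with (2) shows that it occurs once. Now (\ref{rec}) gives (\ref{chi2}) for $t$.
\end{proof}

The proposition gives explicitly the integers $b(\lam,\xi)$ defined by
\begin{equation}\label{b}
[V(\lam)]=\sum_\xi b(\lam,\xi)\,[K(\xi)].
\end{equation}

A \emph{$K$-flag} is a finite filtration with quotients of the form $K(\xi)$. We use three facts from Brundan \cite[Lemma 4.2, Corollary 4.5, Theorem 5.1, Corollary 5.8, \S6]{Br}.
\begin{itemize}
\item A module of finite length has a $K$-flag if and only if it is graded free over $U(\fn)$.
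\item The projective cover of $V(\lam)$ has a $K$-flag in which $K(\xi)$ occurs $[K(\xi):V(\lam)]$ times.
\item If $W$ and $W^\vee$ have $K$-flags, then $W$ is a direct sum of the indecomposable \emph{tilting modules} $T(\nu)$, $\nu\in\cP$. The module $T(\nu)$ has lowest weight $\nu$, and
\begin{equation}\label{tilt}
[T(\nu)]=\sum_\xi[K(\xi^\dagger):V(\nu^\dagger)]\,[K(\xi)].
\end{equation}
\end{itemize}
The involution used in \cite{Br} is $\lam\mapsto(2-M)\delta-w_0\lam=(-y;-w_0\mu)$, where $w_0$ is the longest element for $\fk$. We have replaced it by $\dagger$, since $-w_0$ comes from a diagram automorphism of $\g$. By Proposition \ref{decomp}, the sum (\ref{tilt}) has at most four terms, and $T(\nu)$ is irreducible exactly when $\nu$ is typical and $V(\nu)$ is infinite dimensional.

\section{Results on the odd generator {\boldmath$e_0$}}

For $W\in\cO$, let $W^a$ be the $a$-eigenspace of $h_0$. It is finite dimensional, because the $\varepsilon_1$-coordinates of the weights of $W$ are bounded. Both $e_0$ and $f_0$ are acyclic on $W^a$ for $a\ne0$. Following \cite{DS}, put
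\[
\DS(W)=\ker e_0/\operatorname{im}e_0 .
\]
This is a finite dimensional semisimple $\fm$-module, and it depends only on $W^0$. There is a natural K\"unneth isomorphism $\DS(W\otimes W')\cong\DS(W)\otimes\DS(W')$. A short exact sequence gives a long exact sequence, whose connecting map commutes with $\fk'$ and raises the eigenvalue of $H$ by $1$. By the PBW theorem, $\DS(K(\lam))=0$.

Let $\cA$ be the category of finite dimensional modules over $A=\bigwedge(e_0,f_0)$ with a semisimple action of $\fm$, such that $\fk'$ commutes with $A$ and $e_0,f_0$ have $H$-degrees $1,-1$. Then $W\mapsto W^0$ is an exact functor $\cO\to\cA$. An object of $\cA$ is \emph{trivial} if $e_0$ and $f_0$ vanish on it. We regard $L(t,\ka)$ as a trivial object.

We recall the structure of $\cA$. Separating the $\fk'$-types reduces it to graded $A$-modules. Free modules are projective and injective. A module without free summands is killed by $e_0f_0$. By the classification for quivers of type $A$, it is then a direct sum of \emph{zigzags}. A zigzag has one basis vector in each degree of an interval, and consecutive vectors are joined alternately by $e_0$ and $f_0$. Its cohomologies for $e_0$ and for $f_0$ have total dimension two, with one class at each end of the interval. In particular, an object of $\cA$ is free if and only if both $e_0$ and $f_0$ are acyclic on it.

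\begin{defn}
A module $W\in\cO$ is \emph{pure} if $W^0$ is the direct sum of a trivial object and a free object. It is \emph{torsion-free} if $E$ is injective on $W$ and on $W^\vee$.
\end{defn}

\begin{lem}\label{pure}
\begin{enumerate}
\item[(1)] Direct summands and tensor products of pure modules are pure.
\item[(2)] If $W\cong W^\vee$ and $\DS(W)$ is zero or irreducible, then $W$ is pure.
\item[(3)] If $V(\lam)$ is infinite dimensional and $W\in\cO$, then every direct summand of $V(\lam)\otimes W$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For summands, use the Krull-Schmidt theorem in $\cA$. For products, write $(W\otimes W')^0=\bigoplus_aW^a\otimes W'^{-a}$. Apart from the product of the two trivial parts, every piece is acyclic for $e_0$ and $f_0$, hence free.

(2) By self-duality the cohomology of $f_0$ is isomorphic to $\DS(W)$. So there is at most one zigzag, and its two ends have the same degree.

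(3) The vectors of $V(\lam)$ killed by a power of $E$ form a submodule. It is proper, because $V(\lam)$ is finitely generated over $\C[E]$ and infinite dimensional. So $E$ is injective on $V(\lam)$. To see that it is injective on $V(\lam)\otimes W$, look at the component of lowest degree in the second factor. The same applies to the dual $V(\lam)\otimes W^\vee$.
\end{proof}

\begin{prop}\label{DSinf}
We have $\DS(V(\lam))=0$ for typical $\lam$, and $\DS(V(t,\ka))=L(t,\ka)$ for $t\notin\Z_{\le0}$. These modules are pure. If $W$ lies in the block of $\lam(t,\ka)$, where $t$ is arbitrary, then $\DS(W)$ contains only modules $L(t',\ka)$ and $L(t',\bk)$.
\end{prop}

\begin{proof}
The typical case follows from Proposition \ref{decomp}(1).

For large $t$ we have $\lam(t,\ka)=t\alpha_0-\sum_{i\ge2}\ka_i\varepsilon_i$, so $h_0$ kills the lowest weight vector $v$. Then $e_0v$ is killed by all $f_i$, so it is zero. The coroot $h_0$ vanishes on $\alpha_0$ and on the simple roots of $\fk'$, and it is positive on the other simple roots. Hence $V(t,\ka)^0=U(\fk')v=L(t,\ka)$. For smaller $t\notin\Z_{\le0}$, use Proposition \ref{decomp}(2): the connecting map $\DS(V(t,\ka))\to\DS(V(t+1,\ka))$ is bijective. Purity follows from Lemma \ref{pure}(2).

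It suffices to check the last claim for irreducible $W$. The finite dimensional ones follow from Proposition \ref{decomp}(3),(4) and $\DS(K(\lam))=0$, by descending induction on $t$.
\end{proof}

\begin{lem}\label{negligible}
If $W\in\cO$ is pure and torsion-free and $\DS(W)=0$, then $W$ is a direct sum of modules $T(\nu)$.
\end{lem}

\begin{proof}
We may assume that $W$ lies in one block. Then $\overline W=W/EW$ is a finite dimensional graded module over $U(\fn)/(E)=\bigwedge(\g_1)$. Such a module is free if every nonzero $x\in\g_1$ is acyclic on it \cite[\S3]{AAH}.

Suppose that $Q(x)\ne0$ and $xw=Ew'$. Then $Q(x)Ew=Exw'$, so $w\in xW$. Thus $x$ is acyclic on $\overline W$. Suppose that $Q(x)=0$. Then $x$ is conjugate to $e_0$ under $\mathrm{Spin}(M)$, which acts on $W$. So $x$ is acyclic on $W$, and the exact sequence $0\to W\xrightarrow{E}W\to\overline W\to0$ shows that it is acyclic on $\overline W$.

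Hence $\overline W$ is free. Lifting a homogeneous basis gives a map from a free $U(\fn)$-module to $W$ that is bijective modulo $E$. Both sides are graded free over $\C[E]$, so the map is bijective, and $W$ has a $K$-flag. By purity $W^\vee$ satisfies the same hypotheses, so it has a $K$-flag too.
\end{proof}

\section{Half-integral Modules}

\begin{prop}\label{halfint}
Let $W\in\cO$ be pure and half-integral. Then
\[
W\cong\bigoplus_{t,\ka}V(t,\ka)^{\oplus[\DS(W):L(t,\ka)]}\oplus Z,\qquad\DS(Z)=0 .
\]
\end{prop}

\begin{proof}
We may assume that $W$ lies in one atypical block. We work in the category of half-integral modules of finite length, all of which are semisimple over $\g_{\bar0}$. Induction and coinduction from $\g_{\bar0}$ to $\g$ are isomorphic up to parity \cite{BF}. So induced modules are both projective and injective in this category. They are acyclic for $e_0$ by the PBW theorem.

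The projective cover $P$ of $V(t,\ka)$ is a summand of an induced module. Hence it is injective and $\DS(P)=0$. Its character is
\[
[K(t-1,\ka)]+[K(t,\ka)]=[V(t-1,\ka)]+2[V(t,\ka)]+[V(t+1,\ka)].
\]
Since $P^\vee$ is an indecomposable projective module with the same character, $P^\vee\cong P$. So $\soc P=V(t,\ka)$, and the self-dual module $\rad P/\soc P$ is $V(t-1,\ka)\oplus V(t+1,\ka)$.

It follows that the nonzero groups $\Ext^1$ between irreducible modules are one dimensional. They are spanned by the extensions $K(t,\ka)$ and $K(t,\ka)^\vee$. These remain non-split in $\cA$, because $e_0$, respectively $f_0$, is acyclic on the middle term and not on the ends. Therefore
\begin{equation}\label{inj}
\Ext^1(W_2,W_1)\longrightarrow\Ext^1_\cA(W_2^0,W_1^0)
\end{equation}
is injective whenever $W_1$ and $W_2$ are semisimple.

After removing projective summands from $W$, we have $\rad^2W=0$. For otherwise some map $P\to W$ would be nonzero on $\rad^2P=\soc P$, hence injective and split. So there is an exact sequence $0\to W_1\to W\to W_2\to0$ with $W_1,W_2$ semisimple.

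By Proposition \ref{DSinf}, $W_i^0$ is the sum of a trivial object $L_i$ and a free object. Splitting off the free objects leaves a sequence $0\to L_1\to Y\to L_2\to0$ in $\cA$, where $Y$ is a summand of $W^0$. As $e_0f_0Y=0$, the object $Y$ has no free summand. By purity it is trivial, so this sequence splits. By (\ref{inj}), $W$ is semisimple. The multiplicities are read off from Proposition \ref{DSinf}.
\end{proof}

Write $W\approx W'$ if $W\oplus Z\cong W'\oplus Z'$ for some $Z,Z'\in\cO$ with $\DS(Z)=\DS(Z')=0$. This relation is preserved by tensor products. Since the $L(t,\ka)$ are pairwise non-isomorphic, Proposition \ref{halfint} has the following consequence.

\begin{cor}\label{halflift}
Let $W$ and $W'$ be pure and half-integral. Every $\fm$-homomorphism $\DS(W)\to\DS(W')$ is induced by a $\g$-homomorphism $W\to W'$. If $\DS(W)\cong\DS(W')$, then $W\approx W'$.
\end{cor}

\section{Properties of {\boldmath$X(t,\ka)$}}

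Let $S$ be the spin module. It is $V(-\omega_N)$ in type $B$ and $V(-\omega_{N-1})\oplus V(-\omega_N)$ in type $D$. Its weights are
\[
a\delta+\half(\pm\varepsilon_1\pm\cdots\pm\varepsilon_N),\qquad a\in\half+\Z_{\ge0},
\]
each with multiplicity one (see \cite[\S5, \S9]{Suz} and \cite{Cou}). It is pure and half-integral, and $\DS(S)=S^0$ is the full spin module of $\fk'$, with $H$ acting by $\half$.

\begin{defn}
For $t\in\half+\Z$, put $X(t,\ka)=V(t,\ka)$. For $t\in\Z$ and $\ka$ with non-negative entries, put $\ka^+=\ka+(\half,\dots,\half)$. Then $X(t,\ka)$ is the component of
\[
S\otimes V(t-\half,\ka^+)
\]
in the block of $\lam(t,\ka)$. If $\ka_N<0$ in type $D$, we obtain $X(t,\ka)$ from $X(t,\bk)$ by the diagram automorphism $\varepsilon_N\mapsto-\varepsilon_N$.
\end{defn}

\begin{thm}\label{X}
The module $X(t,\ka)$ is indecomposable, self-dual and pure, and $\DS(X(t,\ka))=L(t,\ka)$.
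\begin{enumerate}
\item[(1)] If $t\notin\Z_{\le0}$, then $X(t,\ka)=V(t,\ka)$.
\item[(2)] If $t\in\Z_{\le0}$, then the head and the socle of $X=X(t,\ka)$ are both $V(1-t,\bk)$, and
\[
\rad X/\soc X\cong F(t,\ka)\oplus V(2-t,\bk).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $t\in\Z$ and that the entries of $\ka$ are non-negative. Put $X=X(t,\ka)$ and $V^+=V(t-\half,\ka^+)$. The module $X$ is self-dual, and it is pure and torsion-free by Lemma \ref{pure}.

Let $\eta$ run over $\{0,1\}^{N-1}$, and let $|\eta|$ be the sum of its entries. Spin modules are minuscule, so $\DS(S\otimes V^+)$ is the sum of the $L(t,\ka+\eta)$ with $\ka+\eta$ dominant. Only $\eta=0$ gives $\ka$ or $\bk$. Hence $\DS(X)=L(t,\ka)$ by Proposition \ref{DSinf}.

To compute $[X]$, put $u=s_{\ka^+}(t-\half)$. Multiply the formula (\ref{chi1}) for $V^+$ by $[S]$, using (\ref{Brauer}). Up to an overall sign, the result is the sum of the terms
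\[
(-1)^k\langle u+k+a;(u+k\pm\half,c+\eta)\rangle,\qquad k\ge0,\quad a\in\half+\Z_{\ge0}.
\]
The term with $(k,a+1,+)$ cancels the one with $(k+1,a,-)$. What remains is
\begin{equation}\label{SV}
\pm[S\otimes V^+]=\sum_\eta\Big(\Sigma(u+\half,c+\eta)+\sum_{j\ge0}\langle u+\half+j;(u-\half,c+\eta)\rangle\Big).
\end{equation}
A nonzero term $\langle y;d\rangle$ lies in the block of $X$ if and only if
\begin{equation}\label{sets}
\{|d_1|,\dots,|d_N|\}=\{|y|,c_2,\dots,c_N\}.
\end{equation}
Both sides then have $N$ distinct elements. Comparing sums, we see that the series $\Sigma(u+\half,c+\eta)$ contribute only for $\eta=0$. We write $s=s_\ka$, and note that $s_{\ka^+}(n+\half)=s(n)+\half$ for $n\in\Z_{\ge0}$.

\smallskip
\emph{Case 1: $t\ge1$.} Here $u-\half=s(t-1)$. This number is not an entry of $c$, and it is smaller than $u+\half+j$. So no term of the sum over $j$ satisfies (\ref{sets}). Hence
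\[
[X]=\pm\Sigma(s(t-1)+1,c)=\pm\chi_\ka(s(t)),
\]
and $X=V(t,\ka)$ by (\ref{chi1}).

\smallskip
\emph{Case 2: $t\le0$.} Here $u+\half=-s(-t)$ and $u-\half=-p$, where $p=s(-t)+1$. Consider a nonzero term of the sum over $j$ that satisfies (\ref{sets}). Comparing sums gives $|y|=p+|\eta|$. Since $y=1-p+j>-p$, we have $y=p+|\eta|$. With an indeterminate $z$, condition (\ref{sets}) becomes $z^p+\sum_iz^{c_i+\eta_i}=z^y+\sum_iz^{c_i}$, that is,
\[
\sum_{i\,:\,\eta_i=1}z^{c_i}=z^p+z^{p+1}+\cdots+z^{y-1}.
\]
Moreover $y$ is not an entry of $c$. So $y$ is the least free number $\ge p$, namely $s(1-t)$, and $\eta$ is uniquely determined. Conversely, these $y$ and $\eta$ do give a nonzero term, which is $\pm[K(1-t,\bk)]$.

Put $V_1=V(1-t,\bk)$ and $V_2=V(2-t,\bk)$. By (\ref{chi2}) and Proposition \ref{decomp}(2),
\[
[X]=\pm\big([F(t,\ka)]+[V_1]\big)\pm\big([V_1]+[V_2]\big).
\]
Multiplicities are non-negative, so both signs are $+$.

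As $X$ is torsion-free, its socle involves only $V_1$ and $V_2$. Neither is a direct summand of $X$, because $\DS(X)=L(t,\ka)$ with $t\le0$. So $\soc X\subset\rad X$. By self-duality the head is isomorphic to the socle, whence $2[\soc X:V_i]\le[X:V_i]$. Thus $\soc X=V_1$, and $X$ is indecomposable. Finally, $\rad X/\soc X$ is self-dual without repeated factors, hence semisimple.
\end{proof}

We can now compute $\DS$ on all irreducible modules. For $\lam\in\cP$, define
\begin{equation}\label{L}
L(\lam)=\begin{cases}
0&\text{if $\lam$ is typical},\\
L(t,\ka)&\text{if }\lam=\lam(t,\ka),\ t\notin\Z_{\le0},\\
L(0,\ka)&\text{if }\lam=\lam(0,\ka)\text{ or }\lam(0',\ka),\ \ka=\bk,\\
L(t,\ka)\oplus L(-t,\bk)&\text{for the remaining }\lam=\lam(t,\ka).
\end{cases}
\end{equation}
The finite dimensional part of the next statement is closely related to \cite[\S3]{ESS}. We derive it from Theorem \ref{X}, which also matches the labels.

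\begin{cor}\label{DSall}
For every $\lam\in\cP$, the module $V(\lam)$ is pure and $\DS(V(\lam))\cong L(\lam)$.
\end{cor}

\begin{proof}
By Proposition \ref{DSinf}, only the finite dimensional atypical modules remain. Let $t\in\Z_{\le0}$, $X=X(t,\ka)$ and $L_j=L(j-t,\bk)$ for $j=0,1,2$. Neither $L_1$ nor $L_2$ is isomorphic to $L(t,\ka)$.

We work in the stable category of $\cA$, where free objects are zero, and denote the syzygy functor by $\Omega$. The object $\Omega L_1=\rad(A\otimes L_1)$ has socle $L_1$ and head $L_0\oplus L_2$. The map from $X$ to its head becomes a map $L(t,\ka)\to L_1$, which is zero. Hence $(\rad X)^0\cong L(t,\ka)\oplus\Omega L_1$.

The inclusion of the socle becomes a map $L_1\to L(t,\ka)\oplus\Omega L_1$. Its first component is zero. Its second component is zero or an isomorphism onto the socle of $\Omega L_1$. So its cone $F(t,\ka)^0\oplus L_2$ is isomorphic to
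\[
L(t,\ka)\oplus\Omega L_1\oplus\Omega^{-1}L_1\qquad\text{or}\qquad L(t,\ka)\oplus L_0\oplus L_2 .
\]
The first of these has no summand $L_2$. Hence $F(t,\ka)^0\cong L(t,\ka)\oplus L(-t,\bk)$ up to free summands, and $F(t,\ka)$ is pure.

If $t=0$ and $\ka=\bk$, then Proposition \ref{decomp}(3) shows that $\DS$ of each of the two summands of $F(0,\ka)$ is $L(0,\ka)$.
\end{proof}

\section{Tensor Products of irreducible representations}

Let $\cC$ be the class of direct summands of finite direct sums of modules $Y\otimes Y'$, where $Y$ and $Y'$ are pure and half-integral. By construction, $\cC$ contains $X(t,\ka)$ for every $t\in\Z$.

\begin{lem}\label{lift}
For $W,W'\in\cC$, the map
\[
\DS:\Hom_\g(W,W')\longrightarrow\Hom_\fm(\DS(W),\DS(W'))
\]
is surjective.
\end{lem}

\begin{proof}
In either variable, surjectivity passes to finite direct sums and to direct summands, and it is unaffected by $\approx$. So we may assume that $W=Y\otimes Y'$ as above, and similarly for $W'$.

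Put $X_0=X(0,0)$. It is pure and integral, and $\DS(X_0)$ is the trivial module $\C$. By Corollary \ref{halflift}, $Y'\otimes X_0\approx Y'$. Hence $W\otimes X_0\approx W$, and likewise $W'\otimes X_0\approx W'$. It therefore suffices to prove surjectivity for the pair $W\otimes X_0$, $W'\otimes X_0$. In other words, given $\phi:\DS(W)\to\DS(W')$, we must lift $\phi\otimes1_{\DS(X_0)}$.

The modules $W\otimes S$ and $W'\otimes S$ are pure and half-integral. By Corollary \ref{halflift}, there is a $\g$-homomorphism $\psi:W\otimes S\to W'\otimes S$ with $\DS(\psi)=\phi\otimes1_{\DS(S)}$. By definition, $X_0$ is a direct summand of $S\otimes S'$, where $S'=V(-\half,(\half,\dots,\half))$. Let $\iota$ and $\pi$ be the inclusion and the projection. The composite
\[
W\otimes X_0\xrightarrow{1\otimes\iota}W\otimes S\otimes S'\xrightarrow{\psi\otimes1}W'\otimes S\otimes S'\xrightarrow{1\otimes\pi}W'\otimes X_0
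\]
induces $\phi\otimes\DS(\pi\iota)=\phi\otimes1$.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $\lam_1,\dots,\lam_r\in\cP$, and suppose that at least one $V(\lam_i)$ is infinite dimensional. Define integers $d(t,\ka)$ and $a(\xi)$ by
\begin{gather*}
L(\lam_1)\otimes\cdots\otimes L(\lam_r)\cong\bigoplus_{t,\ka}L(t,\ka)^{\oplus d(t,\ka)},\\
\prod_{i=1}^r[V(\lam_i)]-\sum_{t,\ka}d(t,\ka)[X(t,\ka)]=\sum_\xi a(\xi)[K(\xi)].
\end{gather*}
Then the decomposition into indecomposable modules is
\begin{equation}\label{mainformula}
V(\lam_1)\otimes\cdots\otimes V(\lam_r)\cong\bigoplus_{t,\ka}X(t,\ka)^{\oplus d(t,\ka)}\oplus\bigoplus_{\nu\in\cP}T(\nu)^{\oplus m(\nu)},
\end{equation}
where $m(\nu)$ is the finite sum
\begin{equation}\label{m}
m(\nu)=\sum_\xi b(\nu^\dagger,\xi^\dagger)\,a(\xi).
\end{equation}
\end{thm}

\begin{proof}
Let $W$ be the tensor product, and put $W_1=\bigoplus X(t,\ka)^{\oplus d(t,\ka)}$. By Lemma \ref{pure} and Corollary \ref{DSall}, $W$ is pure and torsion-free, and $\DS(W)\cong\DS(W_1)$. We claim that $W\cong W_1\oplus W_2$ with $\DS(W_2)=0$.

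If some $\lam_i$ is typical, then $\DS(W)=0$ and $W_1=0$. Otherwise $W$ is half-integral or integral. In the half-integral case the claim is Proposition \ref{halfint}.

Suppose that $W$ is integral. We may assume that $V(\lam_1)=V(t,\ka)$ is infinite dimensional. If $t\in\half+\Z$, then the product of the other factors is pure and half-integral, so $W\in\cC$. If $t$ is a positive integer, then $V(t,\ka)=X(t,\ka)$ is a summand of a product of two pure half-integral modules, by Theorem \ref{X}(1). The product of the other factors is pure and integral, so again $W\in\cC$. Also $W_1\in\cC$.

By Lemma \ref{lift} there are maps $f:W_1\to W$ and $g:W\to W_1$ with $\DS(gf)=1$. The module $W_1$ has finite length, so $\ker(gf)^n$ is a direct summand of $W_1$ for large $n$, by Fitting's lemma. On $\DS$ of this summand, $gf$ is both the identity and nilpotent, so $\DS$ of the summand is zero. But $\DS$ is nonzero on every indecomposable summand of $W_1$. Hence $gf$ is an automorphism, and the claim follows.

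By Lemma \ref{negligible}, $W_2\cong\bigoplus T(\nu)^{\oplus m(\nu)}$ for some integers $m(\nu)$. Taking characters and using (\ref{tilt}), we get
\[
a(\xi)=\sum_\nu m(\nu)\,[K(\xi^\dagger):V(\nu^\dagger)].
\]
The matrix $b$ is inverse to the matrix of decomposition numbers, so (\ref{m}) follows. A nonzero term of (\ref{m}) has $\xi(H)\in\sum_i\lam_i(H)+\Z_{\ge0}$ and $\xi(H)\in\nu(H)-\Z_{\ge0}$. Hence the sum is finite.
\end{proof}

All the numbers in the theorem are explicit. The $d(t,\ka)$ come from (\ref{L}) and the generalized Littlewood-Richardson rule for $\mathfrak{so}(M-2)$. The $a(\xi)$ come from (\ref{KK}), (\ref{b}) and Theorem \ref{X}, and so from the same rule for $\mathfrak{so}(M)$.

The next corollary contains the multiplicity formula of \cite{Suz}, which is the case $n_0,n_0'\ge1$. It also gives the exact range of complete reducibility for typical infinite dimensional factors with integers $n_0,n_0'$.

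\begin{cor}
Let $V(\lam)$ and $V(\lam')$ be typical and infinite dimensional, with $n_0,n_0'\in\Z$. Then $V(\lam')\otimes V(\lam)$ is completely reducible if and only if $n_0+n_0'\ge1$. In that case it is $\bigoplus_\nu V(\nu)^{\oplus C(\lam,\lam';\nu)}$.
\end{cor}

\begin{proof}
Here $d=0$ and $a(\nu)=C(\lam,\lam';\nu)$. Put $n=n_0+n_0'$. All eigenvalues of $h_0$ on the product are $\ge n$. If $n\ge1$, every $\nu$ that occurs has $y>\mu_1$, so $T(\nu)=K(\nu)=V(\nu)$.

Let $n\le0$. Put $\theta=\varepsilon_1+\varepsilon_2$, or $\theta=\varepsilon_1$ if $M=3$. Take $\nu=\lam+\lam'-n\delta$ for even $n$, and $\nu=\lam+\lam'+(1-n)\delta-\theta$ for odd $n$. Then $C(\lam,\lam';\nu)>0$ and $\langle h_0,\nu\rangle=0$. So an atypical tilting module occurs, and it is not irreducible.
\end{proof}

\begin{ex}: $D(2,1)$

Here $\fm$ is abelian and $\ka$ is a number. For $t,t'\notin\Z_{\le0}$, the product $V(t,\ka)\otimes V(t',\ka')$ has exactly one summand that is not tilting, namely $X(t+t',\ka+\ka')$. If instead $t'\in\Z_{<0}$, there are two such summands, $X(t+t',\ka+\ka')$ and $X(t-t',\ka-\ka')$.
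\end{ex}

\begin{ex}: $B(1,1)$

Here $\ka$ is empty, $s(t)=t+\half$ for $t\ge0$, and $S=V(\half)$. For $n\in\Z_{\ge0}$, Theorem \ref{main} and (\ref{SV}) give
\[
V(\half)\otimes V(-n-\half)\cong X(-n)\oplus\bigoplus_{j=0}^nT(-j-\half;n+\tfrac32)\oplus\bigoplus_{j\ge n+2}V(j+\half;n+\tfrac32).
\]
The module $X(0)$ has the layers $V(1)$, $\ \C\oplus\C^{3|2}\oplus V(2)$, $\ V(1)$. The same module $X(0)$ occurs once in $V(t)\otimes V(-t)$ for every $t\in\half\Z_{>0}$.
\end{ex}

\section{Results for {\boldmath$U_q(D(N,1))$} and {\boldmath$U_q(B(N,1))$}}

Let $U_q(\g)$ be the algebra over $\mathbb Q(q)$ defined in \cite[\S2, \S9]{Suz}, and let $U_\hbar(\g)$ be its $\hbar$-adic version. Put $\K=\C((\hbar))$. We embed $\mathbb Q(q)$ in $\K$ by $q=e^\hbar$, normalizing $\hbar$ so that the coproducts agree.

Geer \cite[Theorem 1.1 and \S1.1]{Geer} proved that there is an isomorphism of topological superalgebras $U_\hbar(\g)\cong U(\g)[[\hbar]]$ with two properties. It is the identity on $\mathfrak h$, and it takes the coproduct to $\mathcal J^{-1}\Delta(\cdot)\mathcal J$, where $\Delta$ is the classical coproduct and $\mathcal J$ is an invertible even element.

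Both coproducts agree on $\mathfrak h$, so $\mathcal J$ has weight zero. For $W\in\cO$, put $W_\hbar=W\otimes_\C\K$. Since weight spaces are finite dimensional, $W_\hbar$ is a module over $U_q(\g)\otimes\K$, and $\mathcal J$ gives an isomorphism $(W\otimes W')_\hbar\cong W_\hbar\otimes_\K W'_\hbar$.

The classical Chevalley generators are $\hbar$-adic limits of polynomials in $\mathfrak h$ and the quantum generators, and conversely. Subspaces of a finite dimensional $\K$-space are closed. So $W_\hbar$ has the same submodules for $U_q(\g)\otimes\K$ as for $\g\otimes\K$. Applying this to graphs, we see that homomorphisms are the same as well. Hence $V(\lam)_\hbar$ is the irreducible module with lowest weight $\lam$. The modules $X(t,\ka)_\hbar$ and $T(\nu)_\hbar$ are absolutely indecomposable, with the same characters and Loewy layers as before.

\begin{thm}\label{quantum}
The decomposition (\ref{mainformula}) holds for $U_q(\g)\otimes\K$, with the same multiplicities. If $n_0\in\Z$ for every $\lam_i$, then it holds for $U_q(\g)$ over $\mathbb Q(q)$, and the summands are $\mathbb Q(q)$-forms of $X(t,\ka)_\hbar$ and $T(\nu)_\hbar$.
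\end{thm}

\begin{proof}
For the first statement, apply $W\mapsto W_\hbar$ to (\ref{mainformula}).

For the second, put $k=\mathbb Q(q)$, and let $W_q$ be the tensor product of the irreducible modules over $k$. Let $\overline\K$ be an algebraic closure of $\K$. The block components of $W_q\otimes_k\overline\K$ are characterized by their composition factors. So they are stable under $\mathrm{Aut}(\overline\K/k)$, and hence defined over $k$. Thus $W_q$ is a direct sum of indecomposable modules of finite length.

Let $Y$ be one of them. Then $Y\otimes_k\overline\K\cong(Y_1\oplus\cdots\oplus Y_l)^{\oplus e}$, where the $Y_j$ are pairwise non-isomorphic conjugate indecomposable modules, and the division algebra $\End(Y)/\rad\End(Y)$ has dimension $le^2$ over $k$. Each $Y_j$ is a scalar extension of some $X(t,\ka)_\hbar$ or $T(\nu)_\hbar$, and all $Y_j$ have the same character.

These modules are distinguished by their characters. The $T(\nu)$ have different lowest weights, and the $X(t,\ka)$ have different composition factors. Moreover, the kernel of $h_0$ has superdimension zero in $T(\nu)$ and nonzero superdimension in $X(t,\ka)$. Hence $l=1$.

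The lowest weight of $Y_1$ has multiplicity one. So the corresponding weight space of $Y$ is an $\End(Y)$-module of dimension $e$, and $e^2$ divides $e$. Thus $e=1$, and $Y$ is absolutely indecomposable. The Krull-Schmidt theorem in each block completes the proof.
\end{proof}

By the Noether-Deuring theorem these $\mathbb Q(q)$-forms are unique up to isomorphism. In particular, they do not depend on the tensor product in which they occur.

\end{document}
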